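\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[4]{\left[\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right]}

\begin{document}

\title[Somos-5 sequences with coefficients]{The optimal lower bound for the density of primes dividing a Somos-5 sequence with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For positive integers $\alpha$ and $\beta$, let $s_{0} = \cdots = s_{4} = 1$ and $s_{m} s_{m-5} = \alpha s_{m-1} s_{m-4} + \beta s_{m-2} s_{m-3}$. Davis, Kotsonis and Rouse showed that if $\alpha = \beta = 1$, then the primes dividing some term have density $\frac{5087}{10752}$. We show that the density exists and is rational for every pair $(\alpha,\beta)$, that it takes only finitely many values, and that its least value is $\frac{61}{672}$, attained only at $(6,13)$. We give a closed formula for the density outside a thin set of pairs. We also prove an asymptotic formula with an error term, which is new even for $\alpha = \beta = 1$.
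\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Given a sequence of integers, one can ask what proportion of the primes divide at least one of its terms. Hasse \cite{Hasse} found that the answer is $17/24$ for $2^{n}+1$, and Lagarias \cite{Lagarias} found that it is $2/3$ for the Lucas numbers. Both problems concern the parity of the order of a point on a torus modulo $p$.

For the non-linear recurrences of Somos, an elliptic curve takes the place of the torus (see Hone \cite{Hone}). Using Galois representations of the kind studied by Pink \cite{Pink}, Jones and Rouse \cite{JR} obtained the density $11/21$ for the Somos-4 sequence. Davis, Kotsonis and Rouse \cite{DKR} then obtained $5087/10752$ for the Somos-5 sequence.

Later work has dealt with the density of primes modulo which a point has odd order. A sequence with density $179/336$ is given in \cite{REU}. Lombardo and Perucca \cite{LP} showed that odd order densities are always rational. Liang and Rouse \cite{LR} listed them for curves with a rational point of order $2$, assuming that the $2$-adic image is as large as possible and that the point is primitive.

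In this paper we consider all Somos-5 sequences with positive integer coefficients $\alpha$, $\beta$ and initial values $1$. That is, $s_{0} = \cdots = s_{4} = 1$ and
\[
  s_{m} = \frac{\alpha s_{m-1} s_{m-4} + \beta s_{m-2} s_{m-3}}{s_{m-5}} \qquad (m \geq 5).
\]
The terms are positive integers by the Laurent phenomenon of Fomin and Zelevinsky \cite{FZ}. Write $\pi_{\alpha,\beta}(x)$ for the number of primes $p \leq x$ that divide some $s_{m}$. Our main theorem requires no hypothesis on the coefficients or on the associated Galois representations.

\begin{theorem}
\label{main}
For all positive integers $\alpha$ and $\beta$, the limit
\[
  \delta(\alpha,\beta) = \lim_{x \to \infty} \frac{\pi_{\alpha,\beta}(x)}{\pi(x)}
\]
exists and is rational. The function $\delta$ takes only finitely many values, and
\[
  \frac{61}{672} \leq \delta(\alpha,\beta) \leq \frac{3}{4}.
\]
The lower bound is optimal: $\delta(6,13) = 61/672$, while $\delta(\alpha,\beta) \geq 3/32$ for every other pair.
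\end{theorem}

For most pairs we can give the exact value. Throughout the paper, put
\[
  A = \alpha+1, \qquad B = \alpha+\beta-1, \qquad C = A+B = 2\alpha+\beta, \qquad D = C^{2}+8\beta.
\]
Let $\sq(n)$ be $1$ if $n$ is a square and $0$ otherwise.

\begin{theorem}
\label{formula}
Suppose that none of $A$, $AB$, $D$, $2D$, $BD$, $ABD$ is a square. Then
\[
  \delta(\alpha,\beta) = \frac{10}{21} + \frac{\sq(AD)}{7} - \frac{\sq(B)}{336}
  - \frac{1}{21504} \sum_{\kappa = A,B,AB,AD,BD,ABD} \sq(2\kappa).
\]
\end{theorem}

By the usual bound for thin sets \cite[Chapter 13]{SerreMW}, it follows that $\delta(\alpha,\beta) = 10/21$ for all but $O(H^{3/2} \log H)$ of the pairs with $\alpha, \beta \leq H$. If $\alpha = \beta = 1$, then $B$, $2A$ and $2AB$ are squares, and we recover the theorem of \cite{DKR} in the form
\[
  \frac{10}{21} - \frac{1}{336} - \frac{2}{21504} = \frac{5087}{10752},
\]
with no machine computation. Some further values are listed below.

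\begin{center}
\begin{tabular}{c|ccc|c}
$(\alpha,\beta)$ & $A$ & $B$ & $D$ & $\delta(\alpha,\beta)$\\
\hline
$(1,1)$ & $2$ & $1$ & $17$ & $5087/10752$\\
$(2,1)$ & $3$ & $2$ & $33$ & $3413/7168$\\
$(4,1)$ & $5$ & $4$ & $89$ & $53/112$\\
$(5,1)$ & $6$ & $5$ & $129$ & $10/21$\\
$(4,8)$ & $5$ & $11$ & $320$ & $13/21$\\
$(6,13)$ & $7$ & $18$ & $729$ & $61/672$
\end{tabular}
\end{center}

The argument of \cite{DKR} gives no rate of convergence. Our third result supplies one.

\begin{theorem}
\label{error}
For all positive integers $\alpha$ and $\beta$,
\[
  \pi_{\alpha,\beta}(x) = \delta(\alpha,\beta) \li(x) + O_{\alpha,\beta}\left(\frac{x (\log\log x)^{2}}{(\log x)^{2}}\right).
\]
If $1/2 \leq \theta < 1$ and no Dedekind zeta function has a zero with real part greater than $\theta$, then the error term is $O_{\alpha,\beta,\theta}(x^{(1+2\theta)/3} (\log x)^{1/3})$.
\end{theorem}

Under the generalized Riemann hypothesis the error is therefore $O(x^{2/3} (\log x)^{1/3})$. A recent preprint of Cureton and Thorner \cite{CT} asserts that $\theta = 31/32$ is admissible. Granting that result, the error is $O(x^{47/48} (\log x)^{1/3})$ with no hypothesis. Nothing else in this paper depends on \cite{CT}.

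We leave two questions open. We do not determine the largest value of $\delta$, which lies between $13/21$ and $3/4$. Nor do we treat arbitrary initial values. In general these lead to two independent points on an elliptic curve, and so to a problem of the same type as the conjecture of Lang and Trotter \cite{LT} on primitive points.

Here is an outline of the proofs. Following \cite{DKR}, we find an elliptic curve $E$ with a point $P$ of infinite order and a point $Q$ of order $2$ such that $p$ divides a term exactly when $Q \in \langle P \rangle$ modulo $p$. Because $\alpha$ and $\beta$ are positive integers, $P$ is never divisible by $2$ modulo torsion, and this is the source of the uniformity. We turn the condition $Q \in \langle P \rangle$ into a linear condition on Frobenius. Expanding this condition in indicator functions of subgroups gives Theorem~\ref{error}, and integrating it against quadratic characters gives Theorem~\ref{formula}. For Theorem~\ref{main} we show that small densities can occur only when $\beta = 2\alpha+1$ and $\alpha$ comes from a Pell equation. Classical results on quartic equations then isolate the pair $(6,13)$.

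\section{Background}

For $\kappa \in \Q^{\times}$, let $[\kappa] : \Gal(\overline{\Q}/\Q) \to \F_{2}$ be the homomorphism with $\sigma(\sqrt{\kappa}) = (-1)^{[\kappa](\sigma)} \sqrt{\kappa}$. We call a continuous homomorphism to $\F_{2}$ a \emph{character}, and \emph{independent} means linearly independent over $\F_{2}$. If we prescribe the values of $k$ characters of a profinite group, the resulting set is either empty or has Haar measure at least $2^{-k}$. Its measure is exactly $2^{-k}$ if the characters are independent. The symbol $\square$ stands for the square of a nonzero rational number.

Let $E : y^{2} = q(x)$ be an elliptic curve over $\Q$, where $q$ is a monic cubic, and let $T$ be its $2$-adic Tate module. We identify $(T \otimes \Q)/T$ with the group of points of $2$-power order. Given $R \in E(\Q)$, choose points $R_{k}$ with $R_{0} = R$ and $2R_{k+1} = R_{k}$. The map $\sigma \mapsto (\sigma R_{k} - R_{k})_{k} \in T$ is the \emph{Kummer cocycle} of $R$. Its reduction modulo $2$ is a coboundary if and only if $R \in 2E(\Q)$. The following is the usual description of $2$-descent \cite[Sections X.1 and X.4]{Silverman}.

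\begin{lemma}
\label{descent}
Let $t, t'$ be a basis of $T$ such that $t/2 = (x_{0},0)$ is rational, and let $R \in E(\Q)$ be nonzero. Modulo $2$, the $t'$-coordinate of the Kummer cocycle of $R$ is $[x(R) - x_{0}]$ if $R \ne (x_{0},0)$, and is $[q'(x_{0})]$ if $R = (x_{0},0)$.
\end{lemma}

If $q(x) = x(x^{2} + a_{2} x + a_{4})$, there is a $2$-isogeny $\phi$ from $E$ to $E' : y^{2} = x(x^{2} - 2a_{2} x + a_{2}^{2} - 4a_{4})$ with $x(\phi(x,y)) = (y/x)^{2}$. The kernels of $\phi$ and of its dual $\hat{\phi}$ are both generated by the point $(0,0)$. If $u \in \Q^{\times}$ and $(u^{2},y) \in E(\Q)$, then the two preimages of this point under $\hat{\phi}$ are rational, with $x$-coordinates
\begin{equation}
\label{preimage}
  a_{2} + 2u^{2} \pm 2y/u.
\end{equation}

We will use the following uniform open image theorem.

\begin{theorem}[{Cerchia and Rouse \cite[Corollary 2]{CR}}]
\label{uniform}
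Suppose that $E/\Q$ does not have complex multiplication, that $P \in E(\Q)$, and that $P + S \notin 2E(\Q)$ for every rational torsion point $S$. Then the image of the representation $\Gal(\overline{\Q}/\Q) \to \Z_{2}^{2} \rtimes \GL_{2}(\Z_{2})$ given by the Kummer cocycle of $P$ and the action on $T$ has index bounded by an absolute constant.
\end{theorem}

Finally, we need some facts about prime ideals. For a number field $K$, let $n_{K}$ be its degree, $d_{K}$ the absolute value of its discriminant, and $\pi_{K}(x)$ the number of its prime ideals of norm at most $x$. If $\zeta_{K}$ has no zeros with real part greater than $\theta$, where $1/2 \leq \theta < 1$, then
\begin{equation}
\label{pit}
  \pi_{K}(x) = \li(x) + O_{\theta}\big(x^{\theta} (\log d_{K} + n_{K} \log x)\big).
\end{equation}
This follows by partial summation from the explicit formula of \cite{LO}, truncated at height $x$: the nontrivial zeros have real part in $[1-\theta,\theta]$, and there are $O(\log d_{K} + n_{K} \log x)$ of them in each unit interval of heights. Unconditionally, we have the following special case of \cite[Theorem 1.4]{TZ}.

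\begin{theorem}[Thorner and Zaman]
\label{tz}
There are absolute constants $c_{1}, c_{2} > 0$ with the following property. Let $K/F$ be an abelian extension with $K \ne \Q$, let $\mathcal{Q}$ be the largest norm of the conductor of one of its Hecke characters, and put $Z = d_{F} \mathcal{Q} n_{F}^{n_{F}}$. For $x \geq Z^{c_{1}}$, the number of primes of $F$ of norm at most $x$ that split completely in $K$ is
\[
  \frac{\li(x) - \li(x^{\xi})}{[K:F]} \left(1 + O\left(e^{-c_{2} \log x/\log Z} + e^{-(c_{2} \log x/n_{F})^{1/2}}\right)\right).
\]
Here $\xi$ is a possible exceptional real zero of the $L$-function of a real Hecke character of $K/F$, and the term $\li(x^{\xi})$ is omitted if there is no such zero.
\end{theorem}

To control $\xi$ we use a theorem of Stark \cite{Stark}: there is an absolute constant $c_{3} > 0$ such that, if $K$ is reached from $\Q$ by a tower of normal extensions, then any real zero of $\zeta_{K}$ greater than $1 - c_{3}/\log d_{K}$ is a zero of the zeta function of a quadratic subfield of $K$.

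\section{Connection between the sequences and elliptic curves}

Fix $\alpha$ and $\beta$, and note that $2 \leq A \leq B+1$. Put $W = C^{2}/4 + B - A$ and define
\[
  E : y^{2} = x^{3} + Wx^{2} - ABx, \qquad P = (A, AC/2), \qquad Q = (0,0).
\]
We have $W^{2} + 4AB = C^{2} D/16$. Hence $\Q(E[2]) = \Q(\sqrt{D})$, and $E$ has good reduction at every prime $p \nmid 2ABCD$. The cubic has one positive and one negative root, so $P$ lies on the identity component of $E(\R)$ and $Q$ does not.

Since $C^{2} < D < (C+4)^{2}$ and $D \equiv C \pmod{2}$, the number $D$ is a square if and only if $D = (C+2)^{2}$, that is, if and only if $\beta = 2\alpha+1$. In that case $B = 3\alpha$, $C = 4\alpha+1$, and
\begin{equation}
\label{line}
  E : y^{2} = x(x - 3/4)(x + 4\alpha A).
\end{equation}
We then write $Q' = (3/4,0)$, and we note that $3/4 + 4\alpha A = C(C+2)/4$.

\begin{lemma}
\label{indivisible}
If $S \in E(\Q)$ is a torsion point, then $P + S \notin 2E(\Q)$. In particular, $P$ has infinite order.
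\end{lemma}
\begin{proof}
Suppose that $P + S \in 2E(\Q)$. We may assume that $S$ has $2$-power order. The point $S$ lies on the identity component of $E(\R)$, which is a circle. The point of order $2$ on this circle is rational only if $D$ is a square. In that case it is $Q'$, and $Q' \notin 2E(\Q)$ because $3/4$ is not a square. Hence either $S = 0$, or $D$ is a square and $S = Q'$.

Suppose that $P = 2R$. Then $A = u^{2}$ for an integer $u$, and $x(\phi(R))$ is a square. By \eqref{preimage}, for one choice of the sign of $u$ we have
\[
  4x(\phi(R)) = C(C+4u+4) = (C+2u)^{2} + 4B = (C+2u+2)^{2} - 4(u+1)^{2}.
\]
Now $|u| \geq 2$ and $C \geq 2u^{2}-1$, so $C + 2u > 0$. The displayed integer lies strictly between $(C+2u)^{2}$ and $(C+2u+2)^{2}$ and has the same parity as they do. So it is not a square, which is a contradiction.

If $P + Q' \in 2E(\Q)$, then Lemma~\ref{descent} with $x_{0} = -4\alpha A$ shows that $AC \cdot C(C+2)$ is a square. But $A(C+2) = A(4A-1)$ lies strictly between $(2A-1)^{2}$ and $(2A)^{2}$.
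\end{proof}

\begin{lemma}
\label{nocm}
The curve $E$ does not have complex multiplication.
\end{lemma}
\begin{proof}
Put $h = C^{2} D/(AB)$. Then $j(E) = (h-16)^{3}/h$ and $(h-64)AB = (4W)^{2}$. Also $h \geq 4D \geq 68$ and $h > 4C^{2}$. If $j(E)$ is an integer, then $h$ is an integer dividing $2^{12}$. Of the values $h = 2^{7}, \ldots, 2^{12}$, only $2^{8}$ and $2^{12}$ give one of the thirteen rational CM $j$-invariants. In both cases $4W$ is even, so $C$ is even and $2 \leq A \leq B$.

If $h = 2^{8}$, then $C \leq 6$ and $AB = 3\square$, which is impossible. If $h = 2^{12}$, then $C \leq 30$, $AB = 7\square$ and $7 \mid 4W$. The first two conditions leave $(A,B) = (2,14)$, $(3,21)$, $(7,9)$, $(8,14)$. These have $4W = 304$, $648$, $264$, $508$, and none of these numbers is divisible by $7$.
\end{proof}

The next result extends the criterion of \cite[Section 3]{DKR} to all $\alpha$ and $\beta$. The second order recurrence in its proof is the one used by Hone \cite{Hone}.

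\begin{theorem}
\label{dictionary}
A prime $p \nmid 2ABCD$ divides some $s_{m}$ if and only if $Q \in \langle P \rangle$ in $E(\F_{p})$.
\end{theorem}
\begin{proof}
Put $r_{n} = s_{n+1} s_{n+3}/s_{n+2}^{2}$ and $u_{n} = r_{n} r_{n+1}$. The recurrence becomes
\[
  u_{-1} = u_{0} = 1, \qquad u_{n-1} u_{n} u_{n+1} = \alpha u_{n} + \beta \quad (n \geq 0).
\]
Define functions on $E$ by $F(R) = A - x(R)$ and $U(R) = F(R) F(R+P)/(AC)$. The group law gives
\[
  x(2P) = 1, \quad x(3P) = A(\alpha+\beta)^{2}/\alpha^{2}, \quad x(Q \pm P) = -B, \quad x(Q+2P) = -AB.
\]
It follows that $U(Q-P) = U(Q) = 1$, $U(Q+P) = \alpha+\beta$ and $U(2P) = -\beta/\alpha$.

The divisor of $U$ is $(P) + (-2P) - (0) - (-P)$, so the divisor of $U(R-P) U(R) U(R+P)$ is $(2P) + (-3P) - (0) - (-P)$. By the Riemann--Roch theorem this product equals $\alpha' U(R) + \beta'$ for some constants $\alpha'$ and $\beta'$. Evaluating at $R = Q$ and $R = 2P$ gives $\alpha' + \beta' = \alpha+\beta$ and $\alpha \beta' = \alpha' \beta$, so $\alpha' = \alpha$ and $\beta' = \beta$. By induction, $U(Q+nP) = u_{n}$. Since $F(Q) = A r_{0}$, we obtain for $n \geq 0$ that
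\[
  x(Q+nP) = \begin{cases} A - A r_{n} & \text{if $n$ is even,} \\ A - C r_{n} & \text{if $n$ is odd.} \end{cases}
\]

If $p$ divides no term, then all these coordinates are $p$-integral, and so $Q \notin \langle P \rangle$ modulo $p$. Otherwise, let $s_{m}$ be the first term divisible by $p$. Then $r_{m-3} \equiv 0 \pmod{p}$, so $Q + (m-3)P = \pm P$ in $E(\F_{p})$.
\end{proof}

\section{Galois representations}

Choose a basis $t_{1}, t_{2}$ of $T$ with $t_{2}/2 = Q$, and regard elements of $T$ as column vectors. For $\sigma \in \Gal(\overline{\Q}/\Q)$, let $M$ be its matrix on $T$ and let $v$ be the value at $\sigma$ of the Kummer cocycle of $P$. Since $Q$ is rational, we obtain a homomorphism
\[
  \sigma \mapsto g = \begin{bmatrix} M & v \\ 0 & 1 \end{bmatrix}
  = \begin{bmatrix} 1+2a & 2c & e \\ b & 1+2d & f \\ 0 & 0 & 1 \end{bmatrix}, \qquad a,b,c,d,e,f \in \Z_{2},
\]
which is unramified at the primes $p \nmid 2ABCD$. Let $\Gamma$ be the group of all matrices of this shape. It is a topologically finitely generated pro-$2$ group, and its Haar measure is the product measure on $\Z_{2}^{6}$. Let $G \subseteq \Gamma$ be the image of $\Gal(\overline{\Q}/\Q)$, and let $\mu$ be the Haar probability measure on $G$. By Theorem~\ref{uniform} and Lemmas~\ref{indivisible} and~\ref{nocm}, \emph{the group $G$ is open in $\Gamma$, and its index is bounded independently of $\alpha$ and $\beta$}.

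We view $a, \ldots, f$ as functions of $g$. In identities between characters they stand for their reductions modulo $2$. The Kummer cocycle of $Q$ is $(M-I)t_{2}/2 = (c,d)$. Thus Lemma~\ref{descent} and the equality $\Q(E[2]) = \Q(\sqrt{D})$ give
\begin{equation}
\label{chars}
  b = [D], \qquad c = [-AB], \qquad e = [A] \qquad \text{on } G.
\end{equation}
Moreover $\det M$ is the cyclotomic character, so $[-1]$ and $[2]$ are determined by $\det M$ modulo $8$. In particular, $[-1] = a+d+bc$. (These five characters are also the starting point of \cite{LR}.) We will often use the fact that the coordinates of $g^{2}$ are
\begin{equation}
\label{square}
\begin{aligned}
  a(g^{2}) &= 2a+2a^{2}+bc, & c(g^{2}) &= 2c(1+a+d), & e(g^{2}) &= 2(1+a)e + 2cf,\\
  b(g^{2}) &= 2b(1+a+d), & d(g^{2}) &= 2d+2d^{2}+bc, & f(g^{2}) &= be + 2(1+d)f.
\end{aligned}
\end{equation}

For $g \in \Gamma$, put $\Lambda(g) = (M-I)T + \Z_{2} v$. We call $g$ \emph{good} if $(c,d) \in \Lambda(g)$. The module $\Lambda(g)$ is spanned by $(2a,b)$, $(2c,2d)$ and $(e,f)$, and the elements of $1 + 2\Z_{2}$ are units. Therefore
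\begin{equation}
\label{good}
  g \text{ is good} \iff (c,d) \in \Z_{2}(2a,b) + \Z_{2}(e,f).
\end{equation}

\begin{theorem}
\label{frobenius}
Let $p \nmid 2ABCD$, and let $g \in G$ be any Frobenius element at $p$. Then $p$ divides some $s_{m}$ if and only if $g$ is good.
\end{theorem}
\begin{proof}
Reduction identifies $T$ with the Tate module of $E/\F_{p}$. Evaluating Kummer cocycles at Frobenius gives a homomorphism from $E(\F_{p})$ to the finite group $T/(M-I)T$, which sends $P$ to $v$ and $Q$ to $(c,d)$. A point is in the kernel if and only if it is infinitely $2$-divisible in $E(\F_{p})$, that is, has odd order. So $g$ is good if and only if $Q - nP$ has odd order for some $n$. If this odd order is $k$, then $Q = kQ = knP$. The result now follows from Theorem~\ref{dictionary}.
\end{proof}

Put $\Delta = 2af - be$, and let $|\cdot|$ be the $2$-adic absolute value. By \eqref{good}, for a continuous function $\varphi$ on $\Gamma$ we have
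\begin{equation}
\label{substitution}
  \int_{g \in \Gamma \text{ good}} \varphi = \int_{\Z_{2}^{6}} |\Delta| \, \varphi \; da \, db \, de \, df \, d\lambda_{1} \, d\lambda_{2},
  \qquad \text{where } (c,d) = \lambda_{1}(2a,b) + \lambda_{2}(e,f).
\end{equation}

We end this section by finding $G$ in the situation of Theorem~\ref{formula}. As in \cite{DKR}, we use the Frattini subgroup. Let $\Psi$ be the subgroup of $\Gamma$ on which $b$, $c$, $e$ are even and $\det M \equiv 1 \pmod{8}$. It is normal, and $\Gamma/\Psi \cong \F_{2}^{5}$.

\begin{theorem}
\label{image}
If none of $A$, $AB$, $D$, $2D$, $BD$, $ABD$ is a square, then $G \supseteq \Psi$.
\end{theorem}
\begin{proof}
The group $H = G\Psi$ is open and normal in $\Gamma$. Its Frattini subgroup $\Phi(H)$ is topologically generated by the squares in $H$, so it is normal in $\Gamma$ and contained in $\Psi$. If $\Phi(H) = \Psi$, then $H = G\Phi(H)$ and hence $G = H$. Otherwise, since $\Gamma$ is a pro-$2$ group, there is a nonzero character $\psi$ of $\Psi$ that is invariant under conjugation by $\Gamma$ and vanishes on $\Phi(H)$. We will derive a contradiction.

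Factoring $M$ into lower triangular, diagonal and upper triangular matrices shows that $\Psi$ is topologically generated by the translations by $(2,0)$ and $(0,1)$ and the linear maps
\[
  \sm{1}{0}{2}{1}, \quad \sm{1}{4}{0}{1}, \quad -I, \quad \diag(5,1/5), \quad \diag(1,9).
\]
Conjugation by $\sm{1}{2}{0}{1}$ takes the translation by $(0,1)$ to the translation by $(2,1)$, and takes $\sm{1}{0}{2}{1}$ to
\[
  \sm{5}{-8}{2}{-3} = \sm{1}{0}{2/5}{1} \diag(5,1/5) \sm{1}{-8/5}{0}{1}.
\]
Hence $\psi$ vanishes on the translation by $(2,0)$ and on $\diag(5,1/5)$. The five characters $a$, $b/2$, $c/2$, $f$, $(\det M - 1)/8$ of $\Psi$ also vanish on these two generators, and they are dual to the other five. So $\psi$ is a nontrivial combination of them.

We have $\psi(g^{2}) = 0$ for all $g \in G$. By \eqref{square} and the formula $[-1] = a+d+bc$, there are $\epsilon_{i} \in \F_{2}$, not all zero, with
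\[
  \epsilon_{1} bc + \epsilon_{2} be + \epsilon_{3} [2] + (1+[-1])(\epsilon_{4} b + \epsilon_{5} c) = 0 \qquad \text{on } G.
\]
Multiplying by complex conjugation changes $[-1]$ and does not change $[\kappa]$ for $\kappa > 0$. We may therefore substitute \eqref{chars} and set $[-1]$ equal to either $1$ or $0$. This gives
\[
  [D] \big(\epsilon_{1} [ABD] + \epsilon_{2} [A]\big) + \epsilon_{3} [2] = 0
  \qquad \text{and} \qquad
  [D] \big(\epsilon_{1} [AB] + \epsilon_{2} [A]\big) + \epsilon_{3} [2] + \epsilon_{4} [D] + \epsilon_{5} [AB] = 0.
\]
Since $2D$ is not a square, some element has $[D] = 0$ and $[2] = 1$, and the first identity gives $\epsilon_{3} = 0$. The character $\epsilon_{1} [ABD] + \epsilon_{2} [A]$ then vanishes on the nonempty coset $[D] = 1$, and hence everywhere. As $ABD$, $A$ and $BD$ are not squares, $\epsilon_{1} = \epsilon_{2} = 0$. As $D$, $AB$ and $ABD$ are not squares, the second identity gives $\epsilon_{4} = \epsilon_{5} = 0$. This is a contradiction.
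\end{proof}

\section{Proof of Theorem~\ref{error}}

Define $\delta = \mu(\{ g \in G : g \text{ is good} \})$. We prove the estimates of Theorem~\ref{error} with this constant, which also shows that $\delta(\alpha,\beta)$ exists and equals $\delta$. In this section implied constants may depend on $\alpha$, $\beta$ and $\theta$. The idea of counting primes in small subfields, rather than in the full Galois extension, goes back to Serre \cite{SerreCheb} and to Murty, Murty and Saradha \cite{MMS}.

For submodules $L \subseteq L_{0} \subseteq T$ of finite index, put
\[
  H_{0}(L) = \{ g \in G : (M-I)T \subseteq L \}, \qquad
  H(L,L_{0}) = \{ g \in G : \Lambda(g) \subseteq L, \ (c,d) \in L_{0} \}.
\]
The first set is a group acting trivially on $T/L$. On it, the cocycles $v$ and $(c,d)$ define a homomorphism to $T/L \times T/L_{0}$ with kernel $H(L,L_{0})$. So $H(L,L_{0})$ is a normal subgroup of $H_{0}(L)$ with abelian quotient. Comparing with the corresponding subgroups of $\Gamma$, in which the three columns vary independently, we find that
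\begin{equation}
\label{sizes}
  [G : H_{0}(L)] \leq [T:L]^{2} \qquad \text{and} \qquad \mu(H(L,L_{0})) \ll [T:L]^{-3}.
\end{equation}

For the five modules $L$ with $2L_{0} \subseteq L \subseteq L_{0}$, let $\epsilon(L,L_{0}) = 1, -1, 2$ according as $[L_{0}:L] = 1, 2, 4$. By Nakayama's lemma, the sum of $\epsilon(L,L_{0})$ over those $L$ that contain $\Lambda(g)$ is $1$ if $\Lambda(g) = L_{0}$, and is $0$ otherwise. If $\Lambda(g)$ has index at least $2^{N}$, then it lies in a submodule of index exactly $2^{N}$. Hence for every $N \geq 1$,
\begin{equation}
\label{expansion}
  \bigg| \mathbf{1}_{\rm good} - \sum_{[T:L_{0}] < 2^{N}} \ \sum_{2L_{0} \subseteq L \subseteq L_{0}} \epsilon(L,L_{0}) \mathbf{1}_{H(L,L_{0})} \bigg|
  \leq \sum_{[T:L] = 2^{N}} \mathbf{1}_{H(L,T)}.
\end{equation}
Let $\mathcal{H}$ be the list of all the subgroups appearing in \eqref{expansion}. There are $2^{n+1}-1$ submodules of $T$ of index $2^{n}$. So $\mathcal{H}$ has $O(2^{N})$ members, and by \eqref{sizes} the sum of their measures is $O(1)$, while the right side of \eqref{expansion} has integral $O(4^{-N})$.

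For $H \in \mathcal{H}$, let $\Pi_{H}(x)$ be the sum, over $p \leq x$ with $p \nmid 2ABCD$, of the average of $\mathbf{1}_{H}$ over the Frobenius class of $p$. We average \eqref{expansion} over Frobenius classes and use Theorem~\ref{frobenius}. We also integrate \eqref{expansion} over $G$. Comparing the two results gives
\begin{equation}
\label{compare}
  \pi_{\alpha,\beta}(x) - \delta \li(x) \ll 1 + 4^{-N} \li(x) + \sum_{H \in \mathcal{H}} \big| \Pi_{H}(x) - \mu(H) \li(x) \big|.
\end{equation}

Let $K$ be the fixed field of $H$, so that $n_{K} = 1/\mu(H)$. The average of $\mathbf{1}_{H}$ over the Frobenius class of $p$ is $1/n_{K}$ times the number of degree one primes of $K$ above $p$. Thus
\[
  \Pi_{H}(x) = \pi_{K}(x)/n_{K} + O(\sqrt{x}).
\]
The group $H$ contains every element of $G$ that is congruent to the identity modulo $2^{N+2}$. So $K$ lies in a Galois extension of $\Q$ of degree at most $2^{6(N+2)}$ that is unramified outside $2ABCD$. By \cite[Proposition 6]{SerreCheb}, and because root discriminants do not increase on passing to subfields,
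\begin{equation}
\label{disc}
  \log d_{K'} \ll N n_{K'} \qquad \text{for every subfield } K' \subseteq K.
\end{equation}

Assume the hypothesis on zeros. By \eqref{pit} and \eqref{disc}, each term of the sum in \eqref{compare} is $O(x^{\theta}(N + \log x))$. Taking $2^{3N} \asymp x^{1-\theta}/(\log x)^{2}$ proves the second assertion of the theorem.

For the first assertion, write $H = H(L,L_{0})$ and let $F$ be the fixed field of $H_{0}(L)$. Then $K/F$ is abelian, and $n_{F} \ll 4^{N}$ by \eqref{sizes}. Up to $O(\sqrt{x})$, the sum $\Pi_{H}(x)$ is $1/n_{F}$ times the quantity estimated in Theorem~\ref{tz}. (If $K = \Q$, we use the prime number theorem instead.) A Hecke character of $K/F$ of order $2^{k} > 1$ has $2^{k-1}$ conjugates with the same conductor. The conductor-discriminant formula for the cyclic extension that it cuts out, together with \eqref{disc}, therefore gives $\log \mathcal{Q} \ll N n_{F}$. Hence $\log Z \ll N 4^{N}$.

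An exceptional zero $\xi$ is a zero of $\zeta_{F'}$ for a field $F \subseteq F' \subseteq K$ with $[F':F] \leq 2$. Since $G$ is a pro-$2$ group, $F'$ is reached from $\Q$ by a tower of quadratic extensions. Only finitely many quadratic fields are unramified outside $2ABCD$, so Stark's theorem gives $1 - \xi \gg 1/(N 4^{N})$.

Now let $N$ be the largest integer with $4^{N} \leq \eta \log x/(\log\log x)^{2}$, where $\eta > 0$ is a sufficiently small constant. For large $x$, Theorem~\ref{tz} gives
\[
  \Pi_{H}(x) = \mu(H) \li(x) \big(1 + O(1/\log x)\big) + O(\sqrt{x})
\]
uniformly for $H \in \mathcal{H}$. Inserting this in \eqref{compare} completes the proof. \qed

\section{Proof of Theorem~\ref{formula}}

The mean of $|x|$ over $\Z_{2}$ is $2/3$, and its mean over $2\Z_{2}$ is $1/3$. We need a few more such means.

\begin{lemma}
\label{means}
Let $\omega_{n}$ be the mean of $|af-be|$ over $a \in 2^{n} \Z_{2}$ and $b,e,f \in \Z_{2}$. Then $\omega_{0} = 4/7$, $\omega_{1} = 10/21$ and $\omega_{2} = 19/42$. Moreover, with $i = \sqrt{-1}$,
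\[
  \int_{\Z_{2}^{4}} (-1)^{a} |af-be| = -\frac{2}{21} \qquad \text{and} \qquad \int_{\Z_{2}^{4}} i^{a} |af-be| = -\frac{1}{84}.
\]
\end{lemma}
\begin{proof}
If we fix an odd value of $a$ or of $b$, then $af-be$ is uniformly distributed on $\Z_{2}$. Splitting according to the parity of $a$ gives $\omega_{0} = 1/3 + \omega_{1}/2$. Splitting according to the parity of $b$ gives $\omega_{n} = 1/3 + \omega_{n-1}/4$ for $n \geq 1$. These equations determine the $\omega_{n}$. The two integrals equal $\omega_{1} - \omega_{0}$ and $(\omega_{2} - \omega_{1})/2$.
\end{proof}

Put $\tau = (\det M - 1)/2 = a+d+2ad-bc$. The $32$ homomorphisms $\Gamma/\Psi \to \{ \pm 1 \}$ are indexed multiplicatively by the formal products $\kappa$ of $-1$, $2$, $A$, $B$, $D$ modulo squares, with
\[
  \chi_{D} = (-1)^{b}, \quad \chi_{-AB} = (-1)^{c}, \quad \chi_{A} = (-1)^{e}, \quad \chi_{-1} = i^{2\tau}, \quad \chi_{\pm 2} = {\rm Re}\big((1 \pm i) i^{\tau}\big).
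\]
By \eqref{chars}, we have $\chi_{\kappa} = (-1)^{[\kappa]}$ on $G$. Theorem~\ref{image} shows that $G$ is the common kernel of those $\chi_{\kappa}$ for which the number $\kappa$ is a square. By orthogonality,
\[
  \delta = \sum_{\kappa} \sq(\kappa) J_{\kappa}, \qquad \text{where } J_{\kappa} = \int_{g \in \Gamma \text{ good}} \chi_{\kappa}.
\]
Under our hypothesis, the only $\kappa$ that can be squares are $1$, $AD$, $B$ and the six products involving $2$ in the statement of the theorem.

The substitution in \eqref{substitution} gives $c \equiv \lambda_{2} e \pmod{2}$ and $\tau = a + \lambda_{1} b + \lambda_{2}(f+\Delta)$. Integrating over $\lambda_{1}$ and $\lambda_{2}$, we get
\begin{equation}
\label{fourier}
  \int_{g \in \Gamma \text{ good}} i^{n\tau} (-1)^{je+kc+lb} = \int |\Delta| \, i^{na} (-1)^{je+lb} \, da \, db \, de \, df,
\end{equation}
where the integral on the right is over the region $nb \equiv n(f+\Delta) + 2ke \equiv 0 \pmod{4}$.

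First take $n = k = 0$. The mean of $|\Delta|$ is $1$ if $b$ and $e$ are both odd, $1/3$ if exactly one of them is odd, and $\omega_{1}/2 = 5/21$ if both are even. Hence
\[
  J_{1} = \frac{1}{4}\left(1 + \frac{2}{3} + \frac{5}{21}\right) = \frac{10}{21}, \qquad
  J_{AD} = \frac{1}{4}\left(1 - \frac{2}{3} + \frac{5}{21}\right) = \frac{1}{7}.
\]

For $\kappa = B$ we have $n = 2$, $j = k = 1$ and $l = 0$. The region is given by $2 \mid b$ and $e \equiv f \pmod{2}$. If $e$ is odd, the integral of $|\Delta|$ over $b$ does not depend on $a$, so the factor $(-1)^{a}$ makes this part vanish. What remains is the set of measure $1/8$ on which $b$, $e$, $f$ are even. Rescaling these variables takes a factor $4$ out of $\Delta$, and so
\[
  J_{B} = \frac{1}{8} \cdot \frac{1}{4} \cdot \left(-\frac{2}{21}\right) = -\frac{1}{336}.
\]

Finally, take $n = 1$. The region is given by $4 \mid b$ and $f \equiv 2ke \pmod{4}$. The part with $e$ odd vanishes for the same reason as before. What remains is the set of measure $1/32$ on which $4 \mid b$, $2 \mid e$ and $4 \mid f$. Rescaling takes a factor $8$ out of $\Delta$, so \eqref{fourier} equals
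\[
  \frac{1}{32} \cdot \frac{1}{8} \cdot \left(-\frac{1}{84}\right) = -\frac{1}{21504}
\]
for all $j$, $k$, $l$. Since this number is real, $J_{\kappa} = -1/21504$ for every $\kappa$ involving $2$. This proves Theorem~\ref{formula}. \qed

\section{Proof of Theorem~\ref{main}}

We have seen that $\delta = \delta(\alpha,\beta)$ exists and depends only on $G$. The index of $G$ in $\Gamma$ is bounded, and $\Gamma$ has only finitely many open subgroups of each index. So $\delta$ takes finitely many values. By \eqref{substitution}, $\delta$ is $[\Gamma:G]$ times the integral of $|\Delta|$ over a compact open subset of $\Z_{2}^{6}$. This is rational, by the rationality of Igusa's local zeta function \cite{Igusa}.

By \eqref{good}, no element with $e$ even and $c$ odd is good. Complex conjugation is such an element by \eqref{chars}, so these elements have measure at least $1/4$. Hence $\delta \leq 3/4$.

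It remains to prove the lower bounds. We do this in Lemmas~\ref{offline}, \ref{online}, \ref{pellcase} and~\ref{extremal}, which together cover all pairs.

\begin{lemma}
\label{offline}
If $\beta \ne 2\alpha+1$, then $\delta \geq 1/8$.
\end{lemma}
\begin{proof}
Here $D$ is not a square, so the character $b$ is nonzero. If $A$ is not a square, then $e$ is also nonzero. The set on which $b$ and $e$ are both odd then has measure at least $1/4$. Its elements are good, because $\Delta$ is a unit there.

Suppose that $A$ is a square. Then $e$ is even on $G$, and so $f$ is a character of $G$. Since $P \notin 2E(\Q)$, the cocycle $v$ is not a coboundary modulo $2$. As $(M-I)t_{1} \equiv (0,b) \pmod{2}$, this means that $f \ne 0$ and $f \ne b$. Complex conjugation has $c$ odd, and it has $b$ and $f$ even because $E[2] \subseteq E(\R)$ and $P \in 2E(\R)$. Hence $b$, $c$, $f$ are independent.

Let $h$ be the square of an element of $G$ with $b$ even and $c$, $f$ odd. By \eqref{square}, all coordinates of $h$ are even and $e(h) \equiv 2 \pmod{4}$. Right multiplication by $h$ preserves the set on which $b$ is odd and $c$ is even, which has measure $1/4$, and it changes $\Delta$ by $2$ modulo $4$ on this set. So half of this set has $\Delta \equiv 2 \pmod{4}$. For such an element, the module in \eqref{good} has index $2$ and so equals $2\Z_{2} \times \Z_{2}$. This contains $(c,d)$.
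\end{proof}

From now on $\beta = 2\alpha+1$, so that $E$ is given by \eqref{line}. Choose $t_{1}$ with $t_{1}/2 = Q'$. Then $b$ is even on $G$, and we write $b = 2b'$. The Kummer cocycle of $Q'$ is $(a,b')$, and Lemma~\ref{descent} gives
\begin{equation}
\label{sixchars}
  a = [3], \quad b' = [3C(C+2)], \quad c = [-3\alpha A], \quad d = [-3], \quad e = [A], \quad f = [C].
\end{equation}
We will use the following observation twice.
\begin{itemize}
\item[($*$)] If $y_{1}, y_{2} \in \Z_{2}^{2}$ are independent modulo $2$, then the span of $2y_{1}$ and $y_{2}$ consists of all vectors congruent to $0$ or $y_{2}$ modulo $2$.
\end{itemize}

\begin{lemma}
\label{online}
If $\beta = 2\alpha+1$, and we do not have both $C = \square$ and $C+2 = 3\square$, then $\delta \geq 3/32$.
\end{lemma}
\begin{proof}
By ($*$) and \eqref{sixchars}, the following three disjoint sets consist of good elements:
\begin{align*}
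  \mathcal{S}_{1} &: \ ([A],[C],[3],[-3\alpha A]) = (0,1,1,0),\\
  \mathcal{S}_{2} &: \ ([A],[C],[3(C+2)],[-3]) = (1,0,1,0),\\
  \mathcal{S}_{3} &: \ ([A],[C],[C+2],[\alpha]) = (1,1,0,1).
\end{align*}
Each of them is empty or has measure at least $1/16$. No prime other than $3$ divides two of the numbers $\alpha$, $A = \alpha+1$, $C = 4\alpha+1$, $C+2$. Hence $[-1]$, $[3]$, and the characters of those of the four numbers that are neither $\square$ nor $3\square$, are independent. Reduction modulo $4$ shows that $C \ne 3\square$ and $C+2 \ne \square$. Also, $A$ and $C = 4A-3$ are not both squares.

If $A = \square$, it follows that $\mu(\mathcal{S}_{1}) = 1/8$. If $C = \square$, then $C+2 \ne 3\square$ by hypothesis, and $\mu(\mathcal{S}_{2}) = 1/8$. So assume that neither $A$ nor $C$ is a square. Then $\mathcal{S}_{1}$ is nonempty unless $A = 3\square$, and $\mathcal{S}_{2}$ is nonempty unless $C+2 = 3\square$. If $A = 3\square$, then $\alpha \equiv C+2 \equiv 2 \pmod{3}$, so $\mathcal{S}_{2}$ and $\mathcal{S}_{3}$ are nonempty. If $C+2 = 3\square$, then $A \equiv 1 \pmod{3}$, so $\mathcal{S}_{1}$ is nonempty. In this case $\alpha \ne 3\square$, since $\alpha = 3y^{2}$ would make $4y^{2}+1$ a square, and so $\mathcal{S}_{3}$ is nonempty unless $\alpha = \square$. We have thus shown that $\delta \geq 1/8$, except when $\alpha = \square$ and $C+2 = 3\square$.

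In that remaining case the characters $a$, $d$, $e$, $f$ are independent, while $b' = f$ and $c = d+e$. We have $\mu(\mathcal{S}_{1}) = 1/16$. Let $\mathcal{S}$ be the set on which $e$ is odd and $d$, $f$ are even. It has measure $1/8$ and is disjoint from $\mathcal{S}_{1}$. On $\mathcal{S}$ the numbers $\Delta_{1} = af - b'e$ and $\Delta_{2} = cf - de$ are even. Since $e$ is a unit, an element of $\mathcal{S}$ is good if and only if $\Delta_{2} \in 2\Delta_{1} \Z_{2}$. In particular, it is good if $(\Delta_{1},\Delta_{2}) \equiv (2,0) \pmod{4}$.

Let $G_{1}$ be the subgroup of $G$ on which $a,b',c,d,e,f$ are all even. Right multiplication by $h \in G_{1}$ adds the values at $h$ to these six coordinates modulo $4$. If $g \in G$ has $f$ odd, then by \eqref{square} the homomorphism $(b'/2, d/2, f/2) : G_{1} \to \F_{2}^{3}$ takes the value
\[
  (1+a+d, \ d+e, \ 1+d+e)
\]
at $g^{2}$. These vectors span $\F_{2}^{3}$. So $G_{1}$ contains elements $h$ with $4 \mid f(h)$ and with $b'(h)$, $d(h)$ in any prescribed even classes modulo $4$. Such an element preserves $\mathcal{S}$ and changes $(\Delta_{1},\Delta_{2})$ by $(b'(h),d(h))$ modulo $4$. Hence at least a quarter of $\mathcal{S}$ is good, and $\delta \geq 1/16 + 1/32$.
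\end{proof}

We are left with the case that $\beta = 2\alpha+1$, $C = z^{2}$ and $C+2 = 3w^{2}$, where $z$ and $w$ are coprime odd positive integers. By \eqref{sixchars}, on $G$ we may write $b = 4b''$ and $f = 2f'$. Put
\[
  m = zw, \qquad a^{*} = a(a+1)/2, \qquad d^{*} = d(d+1)/2.
\]
Note that $a^{*}$ is even exactly when $1+2a \equiv \pm 1 \pmod{8}$, and likewise for $d^{*}$.

\begin{lemma}
\label{second}
For a suitable choice of $t_{1}$ and of the Kummer cocycle of $P$, we have on $G$
\[
  a^{*} = [m+1], \qquad d^{*} = [2(m+1)], \qquad b'' = [m], \qquad f' = [2z(z^{2}+z+3-3w)].
\]
\end{lemma}
\begin{proof}
In the coordinates $(4x-3, 8y)$, the curve $E$ becomes $y^{2} = x(x+3)(x+3m^{2})$, with
\[
  Q' = (0,0), \qquad Q = (-3,0), \qquad P = (z^{2}, z^{2}(z^{2}+3)).
\]
Its twist by $3$ is $y^{2} = x(x+1)(x+m^{2})$. The twist has the rational point $R = (m, m(m+1))$, and $2R = (0,0)$. Identify the two curves over $\Q(\sqrt{3})$ and choose $t_{1}$ with $t_{1}/4 = R$. Since $a = [3]$, the Galois action on the Tate module of the twist is given by $(-1)^{a} M$. So the Kummer cocycle of $R$ is $((-1)^{a} M - I)t_{1}/4$, which is congruent to $(a^{*},b'')$ modulo $2$. Lemma~\ref{descent} gives $a^{*} = [m+1]$ and $b'' = [m]$. Since $\det M \equiv (1+2a)(1+2d) \pmod{8}$, we also have $a^{*} + d^{*} = [2]$.

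The quotient of $E$ by $Q'$ is $E' : y^{2} = x(x - 3(m+1)^{2})(x - 3(m-1)^{2})$. The isogeny $\hat{\phi} : E' \to E$ identifies the Tate module of $E'$ with the span of $t_{1}$ and $2t_{2}$. By \eqref{preimage}, $P = \hat{\phi}(P')$ for a rational point $P'$ with
\[
  x(P') = 3 + 3m^{2} + 2z^{2} + 2z(z^{2}+3).
\]
Take the Kummer cocycle of $P$ to be the image of that of $P'$. In the basis $t_{1}, 2t_{2}$, the cocycle of $P'$ is $(e,f')$, and the cocycle of the point $S = t_{1}/2 \in E'[2]$ is $(a,b'')$. As $S \notin \ker \hat{\phi}$, we have $S = (3(m \pm 1)^{2},0)$, and Lemma~\ref{descent} gives $b'' = [\pm m]$. So the sign is $+$, and
\[
  f' = [x(P') - 3(m+1)^{2}] = [2z(z^{2}+z+3-3w)]. \qedhere
\]
\end{proof}

Call a positive integer \emph{special} if it is $1$, $2$, $3$ or $6$ times a square.

\begin{lemma}
\label{pell}
Let $X$ and $Y$ be positive integers with $X^{2} - 3Y^{2} = 1$. If $X$ is special, then $X = 2$. If $Y$ is special, then $Y = 1$ or $Y = 4$.
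\end{lemma}
\begin{proof}
Write $X_{j} + Y_{j} \sqrt{3} = (2+\sqrt{3})^{j}$ for $j \geq 1$. Note that $3 \nmid X_{j}$. By a theorem of Cohn \cite{Cohn}, a positive solution of $x^{4} - 3y^{2} = 1$ must have $x^{2} = X_{1} = 2$ or $x^{2} = X_{2} = 7$, so there is none. By a theorem of Bennett and Walsh \cite{BW}, the equation $4x^{4} - 3y^{2} = 1$ has at most one positive solution, which is $(1,1)$. This proves the first claim.

If $Y_{2j} = 2X_{j} Y_{j}$ is special, then so is $X_{j}$, because $\gcd(X_{j},Y_{j}) = 1$. Hence $j = 1$. If $j$ is odd, then $Y_{j}$ is odd. We cannot have $Y_{j} = 3y^{2}$, since then $X_{j}^{2} = 27y^{4}+1 \equiv 12 \pmod{16}$. Finally, by a theorem of Ljunggren \cite{Ljunggren}, the equation $x^{2} - 3y^{4} = 1$ has at most two positive solutions, which are $(2,1)$ and $(7,2)$.
\end{proof}

\begin{lemma}
\label{pellcase}
If $\beta = 2\alpha+1$, $C = z^{2}$, $C+2 = 3w^{2}$ and $\alpha \ne 6$, then $\delta \geq 3/32$.
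\end{lemma}
\begin{proof}
Put
\[
  X = \frac{3w-z}{2}, \quad Y = \frac{z-w}{2}, \quad X' = \frac{3w+z}{2}, \quad Y' = \frac{z+w}{2}.
\]
The pairs $(X,Y)$, $(X',Y')$ and $(z^{2}+1,m)$ are positive solutions of $x^{2} - 3y^{2} = 1$. We claim that at most one of the six numbers $X$, $X'$, $Y$, $Y'$, $z$, $w$ is special. The value $Y = 1$ gives $\alpha = 6$, which is excluded. If $Y = 4$, the six numbers are $7$, $26$, $4$, $15$, $19$, $11$. Otherwise $Y > 4$, and Lemma~\ref{pell} shows that none of $X$, $X'$, $Y$, $Y'$ and $m = zw$ is special. This proves the claim. Also, since $\gcd(z,w) = 1$, no prime greater than $3$ divides two of the six numbers.

We have the identities
\[
  XX' = 2A, \qquad 3YY' = 2\alpha, \qquad 2XY' = m+1, \qquad 2X(X'-1) = z^{2}+z+3-3w.
\]
The number $X'-1$ is special because $(X'-1)(X'+1) = 3Y'^{2}$. So by \eqref{sixchars} and Lemma~\ref{second}, modulo the span of $[-1]$, $[2]$ and $[3]$ we have
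\[
  e \equiv [XX'], \quad c \equiv [XX'YY'], \quad d^{*} \equiv [XY'], \quad b'' \equiv [zw], \quad f' \equiv [zX].
\]
Any nontrivial sum of the right sides is the character of a product of a positive even number of the six numbers. By the previous paragraph, such a product is not special. Therefore the seven characters $a$, $d$, $c$, $e$, $d^{*}$, $b''$, $f'$ are independent.

The coordinate $d$ is even with probability $1/2$. In that case $d/2 \equiv d^{*} \pmod{2}$, and $g$ is good if and only if $(c,d/2)$ lies in the span of $2(a,b'')$ and $(e,f')$. The vectors $(a,b'')$ and $(e,f')$ are independent modulo $2$ with probability $3/8$. When they are, $(c,d^{*})$ is congruent to $0$ or $(e,f')$ with probability $1/2$. By ($*$), we get $\delta \geq \frac{1}{2} \cdot \frac{3}{8} \cdot \frac{1}{2} = \frac{3}{32}$.
\end{proof}

\begin{lemma}
\label{extremal}
We have $\delta(6,13) = 61/672$.
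\end{lemma}
\begin{proof}
Here $z = 5$, $w = 3$ and $m = 15$. By \eqref{sixchars} and Lemma~\ref{second},
\[
  a = [3], \quad d = [-3], \quad c = [-14], \quad e = [7], \quad b'' = f' = [15], \quad a^{*} = 0, \quad d^{*} = [2].
\]
Thus $a$, $c$, $d$, $e$, $b''$ are independent, and the following relations hold modulo $2$ on $G$:
\begin{equation}
\label{relations}
  a^{*} = 0, \qquad b'' = f', \qquad d^{*} = a+c+d+e.
\end{equation}
Let $\Gamma'$ be the subgroup of $\Gamma$ on which $4 \mid b$ and $2 \mid f$. We claim that $G$ is the whole subgroup of $\Gamma'$ defined by \eqref{relations}.

The eight functions $a, a^{*}, d, d^{*}, b'', c, e, f'$ are characters of $\Gamma'$. Their common kernel is $I + \mathfrak{a}$, where
\[
  \mathfrak{a} = \begin{bmatrix} 8\Z_{2} & 4\Z_{2} & 2\Z_{2} \\ 8\Z_{2} & 8\Z_{2} & 4\Z_{2} \\ 0 & 0 & 0 \end{bmatrix}.
\]
So it suffices to show that $G \supseteq I + \mathfrak{a}$. We have $\mathfrak{a}^{2} \subseteq 4\mathfrak{a}$. Hence $h \mapsto h - I$ induces a homomorphism $I + \mathfrak{a} \to \mathfrak{a}/2\mathfrak{a} \cong \F_{2}^{6}$. By \eqref{square} and \eqref{relations}, for $g \in G$ the coordinates of the image of $g^{2}$ are
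\[
  c(1+a+d), \quad (1+a)e, \quad b''(1+a+d), \quad b''(1+d+e), \quad a+c+d+e+b''c, \quad b''c.
\]
Each of the monomials $ac$, $ae$, $ab''$, $eb''$ and $a$ occurs in just one of these polynomials, namely in the first through the fifth respectively. So the six polynomials are linearly independent functions on $G$, and $G \cap (I + \mathfrak{a})$ maps onto $\mathfrak{a}/2\mathfrak{a}$. For $V \in \mathfrak{a}$ and $k \geq 0$ we have $(I + 2^{k} V)^{2} \equiv I + 2^{k+1} V \pmod{2^{k+2} \mathfrak{a}}$. By induction, $G \cap (I + 2^{k} \mathfrak{a})$ maps onto $2^{k} \mathfrak{a}/2^{k+1} \mathfrak{a}$ for all $k$. Since $G$ is closed, the claim follows.

It follows that on $G$ the quadruple $(a,b'',e,f')$ is uniformly distributed subject to $a \equiv 0, 3 \pmod{4}$ and $b'' \equiv f' \pmod{2}$. Given this quadruple, $(c,d)$ is uniformly distributed on the half of $\Z_{2}^{2}$ where the last relation of \eqref{relations} holds. After the substitution in \eqref{substitution}, that relation reads
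\[
  \lambda_{2}(e+f') \equiv a+e \pmod{2}.
\]
Let $\rho$ be the proportion of $\lambda_{2}$ that satisfy it. Since $\Delta = 4(af' - b''e)$, the density $\delta$ is the mean of $\frac{1}{4} \cdot 2\rho \, |af' - b''e|$. There are eight equally likely cases.
\[
\begin{array}{c|cccccccc}
a \bmod 4 & 0 & 0 & 0 & 0 & 3 & 3 & 3 & 3\\
e \bmod 2 & 0 & 0 & 1 & 1 & 0 & 0 & 1 & 1\\
b'' \equiv f' \bmod 2 & 0 & 1 & 0 & 1 & 0 & 1 & 0 & 1\\
\hline
2\rho & 2 & 1 & 1 & 0 & 0 & 1 & 1 & 2\\
\text{mean of } |af' - b''e| & 5/42 & 1/3 & 1/3 & 1 & 1/3 & 1 & 1/3 & 1/3
\end{array}
\]
The first mean is $\omega_{1}/4$, by Lemma~\ref{means}. In each of the other cases $af' - b''e$ is either a unit or uniformly distributed on $2\Z_{2}$. Therefore
\[
  \delta(6,13) = \frac{1}{4} \cdot \frac{1}{8} \left(\frac{5}{21} + \frac{1}{3} + \frac{1}{3} + 1 + \frac{1}{3} + \frac{2}{3}\right) = \frac{61}{672}. \qedhere
\]
\end{proof}

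Since $61/672 < 3/32 = 63/672$, the proof of Theorem~\ref{main} is complete.

\end{document}
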